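\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}

\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\DeclareMathOperator{\Mut}{Mut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Quadratic Equations for $C$-Vectors Beyond Fork-Preserving Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a quiver \emph{quadratic} if each of its $c$-vectors solves an equation of the form
$$\sum_{i=1}^n x_i^2+\sum_{1\le i<j\le n}\pm q_{ij}x_ix_j=1,$$
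where $q_{ij}$ counts the arrows joining $i$ and $j$. Ervin, Jackson, Lee and Nguyen obtained such equations for forks, along mutation sequences that avoid the point of return. We extend their theorem to more quivers and more sequences, with explicit signs, and we classify the mutation classes in which no restriction is needed. Every quiver mutation equivalent to a connected quiver $P$ is quadratic if and only if $P$ has at most three vertices, is of finite type, or is of type $\widetilde A_{2,2}$, $\widetilde D_4$ or $D_4^{(1,1)}$. In every rank $n\ge4$, almost all forks fail to be quadratic, and some mutation-infinite classes contain no quadratic quiver.
\end{abstract}

\maketitle

\section{Introduction}

Quiver mutation was introduced by S. Fomin and A. Zelevinsky \cite{FZ1}, and the $c$-vectors \cite{FZ4} record its effect on principal coefficients. The positive $c$-vectors of an acyclic quiver are its real Schur roots \cite{NC1,ST}, so the Tits form takes the value $1$ on them. For an arbitrary quiver $Q$ with $n$ vertices, one may let the signs in the Tits form vary and ask whether each $c$-vector solves an equation
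\begin{equation}\label{quad}
\sum_{i=1}^n x_i^2+\sum_{1\le i<j\le n}\pm q_{ij}x_ix_j=1,
\end{equation}
where $q_{ij}$ counts the arrows of $Q$ joining $i$ and $j$. We call the left side of \eqref{quad} a \emph{companion form} of $Q$. We call $Q$ \emph{quadratic} if every $c$-vector of $Q$ solves such an equation, with signs that may depend on the vector.

Solutions of these equations were studied by K.-H. Lee, K. Lee and M. Mills \cite{LLM} under the name L\"osungen. Quivers of finite type are quadratic by results of A. N\'ajera Ch\'avez \cite{NC2} and C. M. Ringel \cite{Ri}. So are mutation-cyclic quivers with three vertices, by work of T. Ervin, B. Jackson, K. Lee and S. D. Nguyen \cite[Theorem 1.7]{EJLN} and independently of A. Seven. R. Akagi and Z. Chen \cite{AC} extended this last result to real exchange matrices.

In higher rank the closest result is the main theorem of \cite{EJLN}. Write $\Mut(P)$ for the mutation class of $P$. If $P$ is connected and mutation-infinite, then $\Mut(P)$ contains infinitely many quivers $Q$ having a vertex $k$ such that \eqref{quad} holds along all reduced sequences that do not start with $k$. This restricts both the quiver and the sequence. Our main theorem says exactly when both restrictions can be dropped.

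Let $W_m$ be the quiver with a double arrow $x\Rightarrow y$ and $m$ further vertices $v_1,\dots,v_m$, each lying on a path $y\to v_i\to x$ of single arrows.

\begin{Thm}\label{thm-main}
Let $P$ be a connected quiver with $n$ vertices. Every quiver in $\Mut(P)$ is quadratic if and only if one of the following holds:
\begin{enumerate}
\item $n\le 3$;
\item $\Mut(P)$ contains a Dynkin quiver;
\item $\Mut(P)$ contains $W_2$, $W_3$ or $W_4$, of types $\widetilde A_{2,2}$, $\widetilde D_4$ and $D_4^{(1,1)}$ respectively.
\end{enumerate}
\end{Thm}

Our finer results on mutation-infinite quivers use M. Warkentin's forks. Write $Q^-(k)$ and $Q^+(k)$ for the sets of in-neighbors and out-neighbors of $k$ in $Q$.

\begin{Def}[{\cite[Definition 2.1]{Wa}}]
A quiver $F$ is a \emph{fork} with \emph{point of return} $r$ if it is not acyclic, every two vertices are joined by at least two arrows, and
\begin{itemize}
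\item $F^-(r)$ and $F^+(r)$ span acyclic subquivers;
\item for $i\in F^-(r)$ and $j\in F^+(r)$, there are more than $\max(q_{ir},q_{rj})$ arrows $j\to i$.
\end{itemize}
\end{Def}

We call $k$ an \emph{ascent} of a quiver $R$ if $\mu_kR$ is a fork with point of return $k$. Every vertex of a fork other than its point of return is an ascent \cite[Lemma 2.5]{Wa}. A mutation sequence is \emph{reduced} if consecutive entries differ. A reduced sequence from a fork is \emph{fork-preserving} if it does not start at the point of return. We write $R^{\bu}$ for the result of mutating $R$ along $\bu$, and $\bu^{-1}$ for the reversed sequence.

\begin{Thm}\label{thm-valley}
Let $R$ be any quiver. Let $\bu$ and $\bv$ be reduced sequences, each of which is empty or starts with an ascent of $R$. If $\bu=[h,\dots]$ and $\bv=[k,\dots]$ are both nonempty, assume that $R$ has an arrow $h\to k$ lying on no oriented $3$-cycle. Then the $n$ $c$-vectors of $Q=R^{\bu}$ obtained from $\bu^{-1}\bv$ solve a common equation \eqref{quad}.

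If $\bu$ is empty and $\bv$ starts with $k$, one may take the sign of $x_ix_j$ to be $+$ exactly when $i,j,k$ span an oriented $3$-cycle.
\end{Thm}

The precise form of the main theorem of \cite{EJLN}, their Theorem 1.6, is the case where $\bu$ is empty and $R$ is a fork. In that case the signs can also be extracted from their Theorem 4.6. When $\bu$ is nonempty, $Q$ is a fork and the sequence starts at its point of return.

Next we allow an arbitrary initial quiver. Say that $\bw=\bw'[r]$ \emph{ends in an ascent} if $r$ is an ascent of $Q^{\bw'}$. A \emph{continuation} of $\bw$ is then a sequence $\bw\bv$ with $[r]\bv$ reduced. Definition~\ref{def-settled} singles out \emph{settled} sequences, which are recognized by inspecting $Q^{\bw}$ and its $C$-matrix. It attaches to each of them an explicit integral quadratic form $f_{\bw}$.

\begin{Thm}\label{thm-settled}
Let $Q$ be any connected mutation-infinite quiver with $n$ vertices.
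\begin{enumerate}
\item Settled sequences exist. Indeed, every sequence that ends in an ascent has a settled continuation with at most $2n$ further mutations.
\item If $\bw$ is settled, every $c$-vector obtained from a continuation of $\bw$ solves $f_{\bw}(x)=1$.
\item These $c$-vectors all solve equations \eqref{quad} if and only if $f_{\bw}$ is a companion form of $Q$. Otherwise infinitely many of them solve no equation \eqref{quad}.
\end{enumerate}
\end{Thm}

This criterion shows that, from rank $4$ on, the excluded vertex of \cite{EJLN} is almost always needed.

\begin{Thm}\label{thm-generic}
Let $F$ be a fork with $n\ge4$ vertices. There is a fork-preserving sequence $\bu_0$ of length at most $4n+1$ such that, for every continuation $\bu_1$ of $\bu_0$, infinitely many $c$-vectors of $F^{\bu_1}$ solve no equation \eqref{quad}. Consequently, along a uniformly random infinite fork-preserving sequence, almost surely only finitely many of the quivers are quadratic.
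\end{Thm}

Nor can one always remove the excluded vertex by choosing $Q\in\Mut(P)$ well.

\begin{Thm}\label{thm-none}
For every $n\ge4$ there is a connected mutation-infinite quiver $P$ with $n$ vertices such that every $Q\in\Mut(P)$ has infinitely many $c$-vectors that solve no equation \eqref{quad}.
\end{Thm}

In rank $3$, on the other hand, the hypothesis of mutation-cyclicity can be removed.

\begin{Thm}\label{thm-rank3}
Let $Q$ be any quiver with three vertices. The three $c$-vectors obtained from any mutation sequence solve a common equation \eqref{quad}.
\end{Thm}

We do not claim the mere existence of a $c$-vector violating \eqref{quad} as new (cf.\ \cite{LLM}). We also do not classify individual quadratic quivers, and quadratic forks exist in every rank $n\ge3$ (Example~\ref{exa-quadratic}).

Several ideas below come from earlier work. Carrying an ordering of the vertices through mutations follows D. Speyer and H. Thomas \cite{ST} and S. Fomin and S. Neville \cite{FN}. The sign pattern in Lemma~\ref{lem-step} is essentially that of Ervin \cite[Proposition 5.2]{Er}. Theorem~\ref{thm-settled}(1) is in the spirit of the eventual sign coherence theorem of A. Burcroff and S. Neville \cite{BN}.

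\section{Preliminaries}

\subsection{$C$-matrices}
We identify a quiver with its skew-symmetric matrix $[b_{ij}]$, where $b_{ij}>0$ means that there are $b_{ij}$ arrows $i\to j$. Thus $q_{ij}=|b_{ij}|$, and $-Q$ is the opposite quiver. Vectors are rows, and inequalities and absolute values of vectors are taken entrywise.

As in \cite{EJLN}, mutating $[\,Q\ \ I\,]$ along $\bw$ gives $[\,Q^{\bw}\ \ C(Q,\bw)\,]$. The rows $c_i$ of $C^{\bw}=C(Q,\bw)$ are the \emph{$c$-vectors obtained from $\bw$}. Each of them is nonzero and satisfies $c_i\ge0$ or $c_i\le0$ \cite{DWZ}. The vertex $i$ is called \emph{green} or \emph{red} accordingly.

For $\varepsilon=\pm1$, let $M_k^\varepsilon(Q)$ be the matrix whose $k$th row is $-e_k$ and whose $i$th row is $e_i+\max(\varepsilon b_{ik},0)e_k$ for $i\ne k$. It is an involution, and $\mu_kQ=MQM^T$ for $M=M_k^\varepsilon(Q)$ with either sign. If $\varepsilon$ is the sign of $c_k$, then
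\begin{equation}\label{eq-rec}
C(Q,\bw[k])=M_k^\varepsilon(Q^{\bw})\,C(Q,\bw).
\end{equation}
We say that this mutation \emph{passes} the vertices $i$ with $\varepsilon b_{ik}>0$ in $Q^{\bw}$. So a green vertex passes its in-neighbors and a red vertex passes its out-neighbors. The mutation negates $c_k$ and adds $q_{ik}c_k$ to $c_i$ for each passed vertex $i$. This rule is unchanged if we reverse all arrows and negate all $c$-vectors. We call this symmetry \emph{color reversal}, and let it also reverse orderings of the vertices.

We use the duality of T. Nakanishi and A. Zelevinsky \cite[Theorem 1.2]{NZ}:
\begin{equation}\label{eq-dual}
C(Q,\bw)^{-1}=C(-Q^{\bw},\bw^{-1}).
\end{equation}
Since $M_k^\varepsilon(-\mu_kQ)=M_k^\varepsilon(Q)$, formulas \eqref{eq-rec} and \eqref{eq-dual} give
\begin{equation}\label{eq-initial}
C(Q,[k]\bv)=C(\mu_kQ,\bv)\,M_k^\varepsilon(Q)\qquad\text{for some }\varepsilon=\pm1.
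\end{equation}

The $c$-vectors of a full subquiver of $Q$, extended by zeros, are $c$-vectors of $Q$. Hence full subquivers of quadratic quivers are quadratic.

\subsection{Companion forms}
A linear ordering $\prec$ of the vertices gives the companion form
$$f_{Q,\prec}(x)=\sum_i x_i^2-\sum_{i\prec j}b_{ij}x_ix_j .$$
Forward arrows get the sign $-$ and backward arrows the sign $+$. Note that $f_{-Q,\succ}=f_{Q,\prec}$. The next lemma is a version of the mutation rule for unipotent companions in \cite{FN}.

\begin{Lem}\label{lem-move}
Suppose that $X=\{i:\varepsilon b_{ik}>0\}$ is a possibly empty interval of $\prec$, lying immediately before $k$ if $\varepsilon=1$ and immediately after $k$ if $\varepsilon=-1$. Let $\prec'$ be obtained by moving $k$ across $X$. Then
$$f_{Q,\prec}\bigl(xM_k^\varepsilon(Q)\bigr)=f_{\mu_kQ,\prec'}(x).$$
\end{Lem}

\begin{proof}
Replacing $(Q,\prec)$ by $(-Q,\succ)$ if necessary, we assume $\varepsilon=1$. Define a bilinear form by $\langle e_i,e_i\rangle=1$, and by $\langle e_i,e_j\rangle=-b_{ij}$ and $\langle e_j,e_i\rangle=0$ for $i\prec j$. Then $\langle x,x\rangle=f_{Q,\prec}(x)$ and $\langle x,y\rangle-\langle y,x\rangle=-xQy^T$.

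Let $z_i$ be the rows of $M=M_k^1(Q)$. For $j\in X$ we have $\langle z_j,e_k\rangle=-b_{jk}+b_{jk}=0$. Hence $\langle z_j,z_i\rangle=\langle z_j,e_i\rangle=\langle e_j,e_i\rangle$ for $i,j\in X$. Also $z_i=e_i$ for $i$ outside the interval $X\cup\{k\}$. It follows that $\langle z_i,z_i\rangle=1$ for all $i$, and that $\langle z_j,z_i\rangle=0$ whenever $i\prec'j$. For such a pair, $\langle z_i,z_j\rangle=-(MQM^T)_{ij}=-(\mu_kQ)_{ij}$.
\end{proof}

\begin{Cor}\label{cor-parity}
If $f$ and $f'$ are companion forms of $Q$ and $\mu_kQ$, then $f(xM_k^\varepsilon(Q))\equiv f'(x)\pmod 2$ for all $x\in\mathbb Z^n$. In particular, $f(c)$ is odd for every $c$-vector $c$ of $Q$.
\end{Cor}

\begin{proof}
All companion forms of a quiver agree modulo $2$, and some ordering satisfies the hypothesis of Lemma~\ref{lem-move}. The last claim follows from \eqref{eq-rec}.
\end{proof}

\subsection{Forks}
A connected quiver is mutation-infinite if and only if it is mutation equivalent to a fork \cite[Theorem 3.2]{Wa}.

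The \emph{standard list} of a fork $F$ with point of return $r$ is $r,v_1,\dots,v_{n-1}$, where $v_p\to v_{p'}$ for $p<p'$. It shows $F^+(r)$ before $F^-(r)$, and both sets are nonempty.

Let $k$ be an ascent of $R$. Then $R^-(k)$ and $R^+(k)$ are acyclically ordered, and the standard list of $\mu_kR$ is $k,R^-(k),R^+(k)$. Let $\prec_k$ be the ordering $R^-(k),k,R^+(k)$, and put
$$f_{R,k}=f_{R,\prec_k}.$$
The vertex $k$ is also an ascent of $-R$, and $f_{-R,k}=f_{R,k}$. For a fork $F$ and a vertex $k\neq r$,
\begin{equation}\label{eq-forkorder}
\prec_k\ \text{ is }\ \begin{cases} r,v_1,\dots,v_{n-1}&\text{if }k\in F^+(r),\\ v_1,\dots,v_{n-1},r&\text{if }k\in F^-(r).\end{cases}
\end{equation}

\section{Settled mutation sequences}

In this section we prove Theorem~\ref{thm-settled}. If $\bw$ ends in an ascent $r$, then $Q^{\bw}$ is a fork with point of return $r$, and every continuation of $\bw$ again ends in an ascent.

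\begin{Def}\label{def-settled}
Let $\bw$ end in an ascent $r$, and let $F=Q^{\bw}$. Suppose first that $r$ is red, and put $X=F^+(r)$. We call $\bw$ \emph{sorted} if the standard list of $F$ has the form $r,X,Y,Z$, where $X\cup Y$ is green and $Z$ is red. One of $Y,Z$ may be empty. If $r$ is green, we make the same definition after color reversal.

In both cases $X$ is the set passed by the last mutation. We call $\bw$ \emph{settled} if it is sorted and $|c_i|\ge|c_r|$ for all $i\in X$. We then let $\prec_{\bw}$ be the cyclic rotation of the standard list that puts the red vertices first, and define
$$f_{\bw}(x)=f_{F,\prec_{\bw}}\bigl(x\,(C^{\bw})^{-1}\bigr).$$
\end{Def}

Every row of $C^{\bw}$ solves $f_{\bw}(x)=1$. If $k$ is an ascent of $Q$, then $[k]$ is settled, with $X=Q^-(k)$ and $Z=\emptyset$. In this case Lemma~\ref{lem-move} gives
\begin{equation}\label{eq-first}
f_{[k]}=f_{Q,k}.
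\end{equation}

\begin{Lem}\label{lem-step}
Let $\bw$ be settled, with last entry $r$, and let $k\ne r$. Then $\bw[k]$ is settled, $f_{\bw[k]}=f_{\bw}$, and no entry of the $C$-matrix decreases in absolute value. If $\bw$ is only sorted and $k\in Y\cup Z$, then $\bw[k]$ is still settled.
\end{Lem}

\begin{proof}
By color reversal we assume that $r$ is red. Let $\prec$ be the ordering $Z,r,X,Y$. The neighbors of $k$ can be read from \eqref{eq-forkorder}. The table gives the set $X'$ passed by $k$ and the ordering $\prec'$ obtained by moving $k$ across $X'$. Its last column is the set $Y'$ of unpassed vertices whose color is the old color of $k$.
$$
\begin{array}{c|c|c|c|c}
 &\text{color of }k& X'&\prec'&Y'\\ \hline
k\in X&\text{green}&\{r\}\cup X_{\prec k}&Z,\ k,\ r,\ X\setminus k,\ Y&X_{\succ k}\cup Y\\
k\in Y&\text{green}&X\cup Y_{\prec k}&Z,\ r,\ k,\ X,\ Y\setminus k&Y_{\succ k}\\
k\in Z&\text{red}&Z_{\succ k}\cup\{r\}&Z\setminus k,\ r,\ k,\ X,\ Y&Z_{\prec k}
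\end{array}
$$
In each row Lemma~\ref{lem-move} applies, and $\prec'$ is a rotation of the standard list of the new fork.

If $i\in X'$ has the color of $k$, then $c_i+q_{ik}c_k$ has that color too, and its absolute value is at least $|c_i|$ and at least $|c_k|$. The only other case is $i=r$ in the first row. There $c_k\ge -c_r\geq0$, so $c_r+q_{rk}c_k\ge c_k\ge|c_r|$.

Thus $\bw[k]$ is settled, with ordering $\prec'$ and with $X',Y'$ in the roles of $X,Y$. The inequality in Definition~\ref{def-settled} was used only in the first row. Finally, $f_{\bw[k]}=f_{\bw}$ by \eqref{eq-rec} and Lemma~\ref{lem-move}.
\end{proof}

This proves Theorem~\ref{thm-settled}(2).

\begin{Lem}\label{lem-alt}
Continue a settled sequence by $[i,j,i,j,\dots]$. From the third of these mutations on, each passes the other vertex of $\{i,j\}$. Moreover, the vectors $c_j$ that occur span infinitely many lines.
\end{Lem}

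\begin{proof}
The table shows that $r\notin Y'$, and that $k$ passes $r$ whenever $k\notin Y$. This gives the first claim.

Let $z_m$ be the $c$-vector of the vertex mutated at step $m$, taken just before that step. Then $z_2,z_3$ are independent, and $z_{m+1}=qz_m-z_{m-1}$ for $m\ge3$, where $q\ge2$ is the number of arrows joining $i$ and $j$. Take determinants in the plane of $z_2,z_3$. For fixed $m\ge 2$, the numbers $\det(z_m,z_{m'})$ with $m'\ge m$ obey the same recurrence and start with $0,1$. They therefore increase strictly, so the $z_m$ with $m\geq2$ are pairwise non-proportional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-settled}(1)]
Some sequence ends in an ascent, because $Q$ is mutation equivalent to a fork. Start from any such sequence. Throughout, $r$ denotes the current point of return, and $y_i$ is the absolute value of the sum of the entries of $c_i$.

We first arrange that $\max_i y_i$ is attained at a vertex other than $r$. If it is not, mutate at a vertex $k\ne r$ where $y_k$ is minimal. Since $k$ is neither a source nor a sink, some other vertex $l$ is not passed. So $y_l\ge y_k$ still holds, while $k$ is now the point of return.

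Now mutate at a vertex $k\ne r$ where $y_k$ is maximal. Every passed vertex acquires the old color of $k$. Up to color reversal, the current fork $F$ then has the following property:
\begin{center}
$(*)$\quad $r$ is red and $F^+(r)$ is green.
\end{center}

Write the standard list as $r,A,B,Z$, where $A\supseteq F^+(r)$ is the longest green segment following $r$, and $Z$ is the longest red final segment. Suppose that $B\ne\emptyset$, and let $o$ be its first vertex. Then $o$ is red and lies in $F^-(r)$. Mutation at $o$ passes $B\setminus o$, $Z$ and $r$. It gives the list $o,A,B\setminus o,Z,r$, in which $o$ and $A$ are green, and $Z$ and $r$ are red. Next mutate at the first vertex $p$ of $A$. This passes only $o$ and gives the list
$$p,\ o,\ A\setminus p,\ B\setminus o,\ Z,\ r .$$
Property $(*)$ holds again, and the middle segment is shorter.

After at most $n-2$ such rounds the sequence is sorted. One further mutation in $Y\cup Z$ makes it settled, by Lemma~\ref{lem-step}. We have used at most $2+2(n-2)+1\le2n$ mutations.
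\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-settled}(3)]
If $f_{\bw}$ is a companion form, we apply part (2). Conversely, suppose that all but finitely many of the $c$-vectors in question solve equations \eqref{quad}. Let $\mathcal E$ consist of the forms $f-f_{\bw}$, for $f$ a companion form of $Q$, together with one nonzero quadratic form vanishing at each exceptional vector. The set $\mathcal E$ is finite, and it suffices to show that it contains $0$.

We prove the following claim by induction on $|S|$. For every continuation of $\bw$ and every nonempty set $S$ of vertices, some member of $\mathcal E$ vanishes on the rational span $V$ of $\{c_l:l\in S\}$. For $|S|=1$ this follows from our assumption and part (2).

For $|S|\ge2$, choose distinct $i,j\in S$ with $i$ not the point of return, and continue by $[i,j,i,j,\dots]$. This changes neither $V$ nor the plane $\Pi$ spanned by $c_i$ and $c_j$. At each step, some member of $\mathcal E$ vanishes on the hyperplane of $V$ spanned by $\{c_l:l\in S\setminus i\}$. That hyperplane meets $\Pi$ in the line of $c_j$, so by Lemma~\ref{lem-alt} infinitely many hyperplanes occur. Some member of $\mathcal E$ therefore vanishes on three distinct hyperplanes of $V$. Having degree $2$, it vanishes on $V$. Taking $S$ to be all vertices finishes the proof.
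\end{proof}

\section{Mutating at the point of return}

In this section we prove Theorems~\ref{thm-valley} and~\ref{thm-generic}. By \eqref{eq-dual}, a sequence that descends through forks has the inverse $C$-matrix of one that ascends. We therefore study coordinates with respect to a basis of $c$-vectors.

Write a vector as $x=\sum m_ic_i$. A mutation at $k$ that passes the set $X'$ changes only the coordinate $m_k$, which becomes
\begin{equation}\label{eq-coord}
m_k'=\sum_{i\in X'}q_{ik}m_i-m_k .
\end{equation}

\begin{Def}
Let $\bw$ be settled, with $r,X,Y$ as in Definition~\ref{def-settled}. A vector $x=\sum m_ic_i$ is \emph{dominant} if
$$0\le m_i\le m_r\ \text{ for all }i,\qquad m_r\le\sum_{i\in X}q_{ir}m_i,\qquad m_l\le\sum_{i\in X}m_i\ \text{ for all }l\in Y,$$
where the $q_{ir}$ are taken in the current fork.
\end{Def}

\begin{Lem}\label{lem-dominant}
Sums of dominant vectors are dominant. A dominant vector remains dominant along every continuation.
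\end{Lem}

\begin{proof}
The first claim is clear. For the second, mutate at $k\ne r$ and use the table in Lemma~\ref{lem-step}. The second condition for the new point of return $k$ follows from \eqref{eq-coord} and $m_k\ge0$.

If $k\notin Y$, then $r\in X'$. Hence $m_k'\ge2m_r-m_k\ge m_r$, and $m_l\le m_r\le\sum_{i\in X'}m_i$ for all $l\ne k$.

If $k\in Y$, then $X'\supseteq X$ and $Y'\subseteq Y$, so the third condition persists. The definition of a fork gives $q_{ik}\ge q_{ir}+1$ for $i\in X$. Therefore
$$m_k'\ge\sum_{i\in X}q_{ir}m_i+\sum_{i\in X}m_i-m_k\ge m_r .$$
In both cases $m_k'$ is the largest coordinate, as required.
\end{proof}

Let $\bu$ be a reduced sequence starting with an ascent $h$ of $R$. Put
$$Q=R^{\bu},\qquad G=-R,\qquad C'=C(G,\bu).$$
Then $C(Q,\bu^{-1})=(C')^{-1}$ by \eqref{eq-dual}. By \eqref{eq-first} and Lemma~\ref{lem-step}, the sequence $\bu$ is settled for $G$, and
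\begin{equation}\label{eq-back}
f_{R,h}(xC')\ \text{ is a companion form of }Q .
\end{equation}

\begin{Lem}\label{lem-turn}
Let $k$ be an ascent of $R$. Suppose that the vectors
\begin{equation}\label{eq-vectors}
e_k,\qquad e_l\quad(l\in R^+(k)),\qquad e_i+e_k\quad(i\in R^-(k))
\end{equation}
are dominant for the sequence $\bu$ from $G$. Then $\bw=\bu^{-1}[k]$ is settled for $Q$, and $f_{\bw}(x)=f_{R,k}(xC')$.
\end{Lem}

\begin{proof}
The $i$th row $c_i$ of $C(Q,\bu^{-1})=(C')^{-1}$ lists the coordinates of $e_i$ in the basis of rows of $C'$. So $k$ and $R^+(k)$ are green, and $c_i+c_k\ge0$ for $i\in R^-(k)$. Mutation at $k$ replaces each such $c_i$ by $c_i+q_{ik}c_k\ge c_k$. Thus $\bw$ is settled, with ordering $k,R^-(k),R^+(k)$. The formula for $f_{\bw}$ follows from Lemma~\ref{lem-move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-valley}]
If both sequences are empty, there is nothing to prove. If only $\bu$ is empty, the $c$-vectors solve $f_{R,k}(x)=1$ by \eqref{eq-first} and Lemma~\ref{lem-step}. The backward arrows for $\prec_k$ are those from $R^+(k)$ to $R^-(k)$, which gives the sign rule. If only $\bv$ is empty, the form \eqref{eq-back} takes the value $1$ on the rows of $(C')^{-1}$.

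Now let both be nonempty. Each of $h,k$ is adjacent to all other vertices. The hypothesis on $h\to k$ thus gives $R^-(h)\subseteq R^-(k)$ and $R^+(k)\subseteq R^+(h)$. Consequently $\prec_h$ and $\prec_k$ are the same ordering, namely
$$R^-(h),\quad h,\quad R^+(h)\cap R^-(k),\quad k,\quad R^+(k).$$
Hence $f_{R,h}=f_{R,k}$.

We check that the vectors \eqref{eq-vectors} are dominant for the sequence $[h]$ from $G$. Here $X=R^+(h)$ contains $k$ and $R^+(k)$, and $Y=R^-(h)$. By \eqref{eq-coord} the nonzero coordinates are as follows.
\begin{itemize}
\item For $e_l$ with $l\in X$, they are $m_l=1$ and $m_h=q_{lh}$.
\item For $e_h+e_k$, they are $m_k=1$ and $m_h=q_{kh}-1\ge1$.
\item For $e_i+e_k$ with $i\in Y$, they are $m_i=m_k=1$ and $m_h=q_{kh}$.
\end{itemize}
These vectors are dominant, and the remaining vectors in \eqref{eq-vectors} are sums of two of the first kind. By Lemma~\ref{lem-dominant} all are dominant for $\bu$.

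Lemma~\ref{lem-turn} and \eqref{eq-back} now show that $\bu^{-1}[k]$ is settled and that its form is a companion form of $Q$. Since $\bu^{-1}\bv$ is a continuation of $\bu^{-1}[k]$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-generic}]
Mutate $F$ at the last vertex of its standard list. This gives a fork $R$ with point of return $r$ and $|R^+(r)|=n-2\ge2$. Let $r,v_1,\dots,v_{n-1}$ be the standard list of $G=-R$, and put
$$h=v_1\in G^+(r),\qquad k=v_{n-2}\in G^-(r),\qquad j=v_{n-1}\in G^-(r).$$
Then $R^+(k)=\{v_1,\dots,v_{n-3}\}$ and $R^-(k)=\{j,r\}$.

\emph{Step 1.} Mutate $G$ along $[h,j,h,j]$. By the table in Lemma~\ref{lem-step}, these four mutations pass, in turn, $\{r\}$, all vertices except $h$ and $j$, $\{j\}$, and $\{h\}$. We apply \eqref{eq-coord}.
\begin{itemize}
\item The vector $e_r$ is dominant after the first mutation.
\item The vectors $e_{v_2},\dots,e_{v_{n-2}}$ and $e_j+e_k$ are dominant after the second. The computation is that of the first two items in the previous proof.
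\item For $e_h$, the pair $(m_h,m_j)$ takes the values $(-1,0)$, $(-1,0)$, $(1,0)$, $(1,q)$, where $q$ arrows currently join $h$ and $j$. All other coordinates vanish, so $e_h$ is dominant after the fourth mutation.
\end{itemize}
By Lemma~\ref{lem-dominant}, the vectors \eqref{eq-vectors} are dominant from now on.

\emph{Step 2.} For each $l\ne r$ in turn, mutate four times alternately at $l$ and $r$, beginning with one that is not the current point of return. By Lemma~\ref{lem-alt}, one of these mutations is at $r$ and passes $l$. Just after it we have $|c_l|\ge|c_r|$. Entries never decrease in absolute value, and the $r$th entry of $c_r$ starts at $1$. So at the end of this step, and along every continuation, column $r$ of the $C$-matrix has no zero entry.

Let $\bu_0$ consist of the $1+4+4(n-1)$ mutations made so far, starting from $F$.

\emph{Step 3.} Let $\bu_1$ be a continuation of $\bu_0$, and let $\bu$ be $\bu_1$ without its first entry. Then $Q=R^{\bu}=F^{\bu_1}$. By Lemma~\ref{lem-turn}, the sequence $\bw=\bu^{-1}[k]$ is settled for $Q$, with $f_{\bw}(x)=f_{R,k}(xC')$. Writing $G=[g_{il}]$, we get from \eqref{eq-forkorder} that
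$$f_{R,h}(x)-f_{R,k}(x)=2x_r\sum_l x_lg_{lr}=2x_r\,(xG)_r .$$
The form $f_{R,h}$ equals $1$ on every row of $C'$. Hence, for every vertex $i$,
$$f_{\bw}(e_i)=1-2\,C'_{ir}\,(C'G)_{ir}.$$
Column $r$ of $G$ is nonzero and $C'$ is invertible, so $(C'G)_{ir}\ne0$ for some $i$. By Step 2 we also have $C'_{ir}\ne0$. Thus $f_{\bw}(e_i)\ne1$, and $f_{\bw}$ is not a companion form. Theorem~\ref{thm-settled}(3) gives the first assertion.

For the second, cut the random sequence into blocks of length $4n+1$. Given the past, each block equals the sequence $\bu_0$ of the current fork with probability $(n-1)^{-4n-1}$. Almost surely some block does.
\end{proof}

\section{Proof of Theorem \ref{thm-rank3}}

We use the following theorem of Speyer and Thomas \cite{ST} and Seven \cite[Theorem 1.3]{Se}. If $R$ is acyclic with Tits form $f$, then $f(x\,C(R,\bv))$ is a companion form of $R^{\bv}$ for every $\bv$.

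Call an ordering $\prec$ \emph{good} for $\bw$ if $f_{Q^{\bw},\prec}(x(C^{\bw})^{-1})$ is a companion form of $Q$. This form equals $1$ on the rows of $C^{\bw}$, so it suffices to find a good ordering for every $\bw$. Whenever Lemma~\ref{lem-move} applies with $\varepsilon$ the sign of $c_k$, it turns a good ordering for $\bw$ into a good ordering for $\bw[k]$.

\begin{Lem}\label{lem-good}
Let $Q$ be any quiver and $\bw$ any sequence.
\begin{enumerate}
\item If all vertices have the same color, every ordering is good.
\item If $Q^{\bw}$ is acyclic, every acyclic ordering is good. If moreover both colors occur, each acyclic ordering has a good rotation whose first vertex is red and whose last vertex is green.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $C=\pm C^{\bw}\ge0$. By \eqref{eq-dual}, each row of $C^{-1}$ is nonnegative or nonpositive, and $C^{-1}C=I$ excludes the latter. So $C$ is a permutation matrix. The claim follows from $Q^{\bw}=CQC^T$.

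(2) The first claim follows from \eqref{eq-dual} and the quoted theorem, applied to $R=-Q^{\bw}$.

Suppose that the acyclic ordering starts with a green vertex. Mutate in turn at the vertices of its longest green initial segment. Each is a source at its turn and passes nothing. The result is acyclic, and moving the segment to the end gives an acyclic ordering of it, which is good. Undoing these mutations again passes nothing, so the rotated ordering is good for $\bw$. It starts with a red vertex and ends with a green one.

If the acyclic ordering ends with a red vertex, use color reversal. In the remaining case no rotation is needed.
\end{proof}

Now let $n=3$. By Lemma~\ref{lem-good} it remains to prove the following statement, which we do by induction on the length of $\bw$.
\begin{quote}
If $Q^{\bw}$ is an oriented $3$-cycle and both colors occur, there is a good ordering $a\prec b\prec d$ with $a\to b\to d\to a$, $a$ red and $d$ green.
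\end{quote}
This is vacuous for the empty sequence. Let $\bw=\bw'[k]$, and let the cycle in $Q^{\bw}$ be $j\to k\to i\to j$. Then $Q^{\bw'}$ contains the path $i\to k\to j$. By color reversal we assume that $k$ is green for $\bw'$.

We claim that $\bw'$ has a good ordering which is either $i,k,j$ with $j$ green, or $j,i,k$ with $j$ red. If all vertices are green, this is Lemma~\ref{lem-good}(1). Otherwise some rotation of $i,k,j$ is good, starts with a red vertex and ends with a green one. This follows from Lemma~\ref{lem-good}(2) if $Q^{\bw'}$ is acyclic, and from the induction hypothesis if it is not. The rotation cannot start with $k$, which proves the claim.

Mutation at $k$ passes only $i$, makes $k$ red, and leaves $c_j$ unchanged. In the first case we obtain the good ordering $k,i,j$, with $k$ red and $j$ green. In the second we obtain the good ordering $j,k,i$ with $j$ and $k$ red, and then $i$ is green because both colors occur. This completes the induction. \qed

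\section{Proofs of Theorems \ref{thm-none} and \ref{thm-main}}

\subsection{Two obstructions}
For $s\ge1$, let $D_s$ be the quiver
$$1\to2,\qquad 1\to3,\qquad 4\to2,\qquad 2\xrightarrow{\ s\ }3,\qquad 4\xrightarrow{\ s\ }1,\qquad 3\xrightarrow{s+1}4,$$
where labels give multiplicities. These are among the period one quivers of A. Fordy and B. Marsh \cite{FM}. The quiver $D_1$ is the ``dreaded torus'', a recurring example in \cite{LLM}.

\begin{Prop}\label{prop-D}
Let $s$ be odd, and suppose that some quiver in $\Mut(P)$ has $D_s$ as a full subquiver. Then every $Q\in\Mut(P)$ has infinitely many $c$-vectors that solve no equation \eqref{quad}.
\end{Prop}

\begin{proof}
Mutating $D_s$ at $2$ and renaming $2,4,1,3$ as $1,2,3,4$ returns $D_s$. If $2$ is green, this operation acts on $c$-vectors by
$$(c_1,c_2,c_3,c_4)\longmapsto(-c_2,\ c_2+c_4,\ c_1+c_2,\ c_3).$$
It preserves $\delta=c_1+c_2+c_3+c_4$. If $c_2,c_3,c_4\ge0$, it can be applied three times in a row, with result $(c_1-\delta,\,c_2+\delta,\,c_3,\,c_4)$. Starting from the identity matrix, we see that $e_2+m\delta$ is a $c$-vector of $D_s$ for all $m\ge0$, where $\delta=(1,1,1,1)$. Since $D_s$ has $3s+4$ arrows, its companion forms are odd at $\delta$.

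Fix a sequence from $Q$ to a quiver containing $D_s$, and extend $e_2$ and $\delta$ by zeros. By \eqref{eq-initial} there is a finite set $\mathcal L$ of invertible matrices such that, for every $m$, some $L\in\mathcal L$ makes $(e_2+m\delta)L$ a $c$-vector of $Q$. Each $L$ is a product of matrices $M_k^\varepsilon$ along the fixed sequence. So by Corollary~\ref{cor-parity}, $f(\delta L)$ is odd for every companion form $f$ of $Q$.

Thus $f((e_2+m\delta)L)=1$ is an equation of degree exactly $2$ in $m$. There are finitely many pairs $(f,L)$, so only finitely many $m$ satisfy any of these equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-none}]
Let $P$ be any connected quiver with $n$ vertices that contains $D_3$ as a full subquiver. A connected quiver with at least three vertices and an arrow of multiplicity at least $3$ is mutation-infinite \cite{DO}. Now apply Proposition~\ref{prop-D}.
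\end{proof}

\begin{Lem}\label{lem-H}
The quiver $H$ with arrows $1\to2\to3\Rightarrow4\to2$ is not quadratic.
\end{Lem}

\begin{proof}
The mutations $[2,3,4]$ pass $\{1,4\}$, $\{1\}$ and $\{1,2\}$ in turn. They give $c_1=e_1+e_2+e_3+(e_2+e_4)=(1,2,1,1)$. The value of a companion form on this vector is $7\pm2\pm2\pm2\pm2\equiv3\pmod 4$.
\end{proof}

\subsection{Finite and tubular types}
Work over $\mathbb C$. Let $\mathcal H$ be the category of representations of a Dynkin quiver, or of coherent sheaves on a weighted projective line of type $(2,2,2,2)$. Let $\mathcal C=D^b(\mathcal H)/\tau^{-1}[1]$ be its cluster category. For a basic tilting object $T=\bigoplus T_i$ of $\mathcal H$, put $\Lambda=\End_{\mathcal H}T$ and $\Gamma=\End_{\mathcal C}T$, and let $Q_T$ be the quiver of $\Gamma$. We use the following known facts.
\begin{enumerate}
\item[(i)] The quivers $Q_T$ have no loops or $2$-cycles. They form a class closed under mutation, where in the Dynkin case we let the orientation vary. See \cite{BMR} and \cite[Proposition 2.3, Theorem 3.1]{BKL}.
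\item[(ii)] The algebra $\Lambda$ is triangular, of global dimension at most $2$. The quiver $Q_T$ arises from that of $\Lambda$ by adding an arrow $j\to i$ for each minimal relation from $i$ to $j$ \cite{ABS,Zhu}.
\item[(iii)] Up to sign, each $c$-vector of $Q_T$ is the dimension vector of an indecomposable $\Gamma$-module. This is proved in \cite{Fu,Tr} for the $c$-vectors of $\tau$-tilting theory, which include those of $Q_T$ by \cite{AIR,DK,NZ}. See also \cite{NC2}.
\item[(iv)] Each indecomposable $\Gamma$-module is $\Hom_{\mathcal C}(T,N)$ for an indecomposable object $N$ \cite{KR}.
\end{enumerate}

Between two given vertices, all arrows and relations of $\Lambda$ run in the same direction. By (i) and (ii), arrows and relations cannot both occur there. Hence the Euler form $f$ of $\Lambda$, which counts arrows with the sign $-$ and relations with the sign $+$, is a companion form of $Q_T$.

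\begin{Prop}\label{prop-tame}
Every quiver mutation equivalent to a Dynkin quiver, or to $W_2$, $W_3$ or $W_4$, is quadratic.
\end{Prop}

\begin{proof}
In the Dynkin case, the dimension vectors of the indecomposable $\Gamma$-modules are the vectors $|x|$ with $f(x)=1$ \cite[Theorem 2]{Ri}. Changing signs of variables turns a companion form into a companion form, so (iii) gives the result.

Since $W_2$ and $W_3$ are full subquivers of $W_4$, it remains to treat $\Mut(W_4)$. The canonical algebra of type $(2,2,2,2)$ has four paths of length two and two relations, so the canonical tilting sheaf has quiver $W_4$. By (i), every quiver in $\Mut(W_4)$ is $Q_T$ for a tilting sheaf $T$.

Let $d$ be a positive $c$-vector of $Q_T$. By (iii) and (iv), it is the dimension vector of $\Hom_{\mathcal C}(T,N)$ for some indecomposable $N$. Autoequivalences of $D^b(\mathcal H)$ act transitively on slopes \cite{LM} and descend to $\mathcal C$. We may therefore assume that $N$ has finite length. It is then uniserial and lies in a tube of rank $1$ or $2$.

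Let $\chi$ be the Euler form of $\mathcal H$. Identify the class $[N']$ of a sheaf $N'$ with the vector $(\chi(T_i,N'))_i$, so that $f([N'])=\chi(N',N')$. We have
$$d_i=\dim\Hom(T_i,N)+\dim\Ext^1(T_i,\tau^{-1}N),$$
so Serre duality gives
$$d_i-\chi(T_i,N)=\dim\Hom(N,\tau T_i)+\dim\Hom(N,\tau^2T_i).$$
The right side vanishes unless $T_i$ lies in the tube of $N$. If no summand of $T$ lies there, then $d=[N]$ and $f(d)=\chi(N,N)\in\{0,1\}$.

Otherwise the tube has rank $2$ and contains exactly one summand $E=T_i$, which is simple. For this $i$ the right side equals $1$, because the top of $N$ is $E$ or $\tau E$. Moreover $\chi(T_l,\tau E)=-\chi(E,T_l)=-\delta_{il}$, so $[\tau E]=-e_i$. Hence
$$d=[N]-[\tau E]=a[E]+b[\tau E]\qquad\text{with }|a-b|\le2,$$
and $f(d)=(a-b)^2\in\{0,1,4\}$.

In both cases $f(d)$ is odd by Corollary~\ref{cor-parity}. Therefore $f(d)=1$.
\end{proof}

\subsection{The classification}

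\begin{proof}[Proof of Theorem~\ref{thm-main}]
Quivers with at most two vertices are acyclic. So the listed classes consist of quadratic quivers, by Theorem~\ref{thm-rank3} and Proposition~\ref{prop-tame}.

Conversely, let $n\ge4$ and suppose that every quiver in $\Mut(P)$ is quadratic. By Theorem~\ref{thm-generic} the class contains no fork, so $P$ is mutation-finite. If no quiver in the class has a multiple arrow, then the class contains a Dynkin quiver \cite{FZ2}. Otherwise, choose $Q\in\Mut(P)$ with a multiple arrow $x\Rightarrow y$. We use the following fact \cite{DO}:
\begin{quote}
$(\dagger)$ A connected mutation-finite quiver with three vertices and a multiple arrow is an oriented $3$-cycle with multiplicities $(2,1,1)$ or $(2,2,2)$.
\end{quote}

The second possibility cannot occur as a full subquiver of $Q$. Indeed, some fourth vertex $v$ would be adjacent to a vertex $b$ of the cycle $a\Rightarrow b\Rightarrow d\Rightarrow a$. Applying $(\dagger)$ to $\{a,b,v\}$ and to $\{b,d,v\}$ would give both $b\to v$ and $v\to b$.

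So $x\Rightarrow y$ is a double arrow, and each other vertex $v$ adjacent to $x$ or $y$ lies on a path $y\to v\to x$ of single arrows. Let $S$ be the set of these vertices $v$.

Suppose that some vertex lies outside $S\cup\{x,y\}$. By connectedness, some such vertex $u$ is adjacent to some $v\in S$. By $(\dagger)$ applied to $\{u,v,x\}$, they are joined by a single arrow. Then $\{u,v,x,y\}$ spans $H$ in $Q$ or in $\mu_uQ$, contrary to Lemma~\ref{lem-H}.

Suppose that two vertices $v,v'\in S$ are adjacent. By $(\dagger)$ applied to $\{v,v',x\}$, they are joined by a single arrow. Then $\{v,v',x,y\}$ spans $D_1$, contrary to Proposition~\ref{prop-D}.

Hence $Q=W_m$ with $m=n-2\ge2$. Mutating once at every vertex of $S$ produces $m-2$ arrows $y\to x$. Mutation-finiteness therefore forces $m\le4$.
\end{proof}

\section{Examples}

Let $R$ be the acyclic quiver on $\{1,2,3,4\}$ with two arrows $i\to j$ for all $i<j$. The quiver $Q=R^{[2,3]}$ is the fork
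$$1\xrightarrow{10}2,\qquad 1\xrightarrow{18}4,\qquad 3\xrightarrow{\ 6\ }1,\qquad 2\xrightarrow{\ 2\ }3,\qquad 4\xrightarrow{\ 2\ }2,\qquad 4\xrightarrow{\ 2\ }3,$$
with point of return $3$. The sequences in the first two examples start at this vertex, so neither is covered by \cite{EJLN}.

\begin{Exa}
Theorem~\ref{thm-valley} applies with $\bu=[2,3]$ and $\bv=[3,4]$. The sequence $\bu^{-1}\bv=[3,2,3,4]$ gives $c_1=(1,16,42,6)$, which solves
$$x_1^2+x_2^2+x_3^2+x_4^2-10x_1x_2+6x_1x_3-18x_1x_4-2x_2x_3-2x_2x_4-2x_3x_4=1 .$$
\end{Exa}

\begin{Exa}
The sequence $[3,1,4]$ gives $c_2=(2,1,22,10)$. The squares of its entries sum to $589$. The six terms $q_{ij}x_ix_j$ are $20,264,360,44,20,440$, with sum $1148$. An equation \eqref{quad} would require the terms with sign $+$ to sum to $280$, which is impossible.

This sequence has the shape considered in Theorem~\ref{thm-valley}, with $\mu_2R$ in place of $R$, $h=3$ and $k=1$. However, the arrows of $\mu_2R$ point from $k$ to $h$. So the hypothesis on $h$ and $k$ cannot be omitted, even when $Q$ is mutation-acyclic and every quiver along the sequence is a fork.
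\end{Exa}

\begin{Exa}\label{exa-quadratic}
Let $R$ now be any acyclic quiver with at least two arrows between every two vertices, and let $f$ be its Tits form. If $k$ is neither a source nor a sink, then $\mu_kR$ is a fork. By \eqref{eq-initial}, its $c$-vectors have the form $cM$, where $c$ is a $c$-vector of $R$ and $M=M_k^{\pm1}(R)$. Lemma~\ref{lem-move} applies to the acyclic ordering with both signs, so $f(xM)$ is a companion form of $\mu_kR$. Its value at $cM$ is $f(c)=1$. Thus $\mu_kR$ is quadratic, and Theorem~\ref{thm-generic} cannot be strengthened to a statement about all forks.
\end{Exa}

\end{document}
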